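\documentclass[12pt]{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{hypothesis}[theorem]{\sc Hypothesis}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\pr}{\mathrm{Pr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title[Commuting probability]{Commuting probability, coprime automorphisms, and the index of the second Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a group of coprime automorphisms of a finite group $G$ and put $H=[G,A]$. Suppose that for every two distinct primes there are corresponding $A$-invariant Sylow subgroups $P,Q$ of $G$ such that $[P,A]$ and $[Q,A]$ commute with probability at least $\ep$. Detomi, Guralnick, Morigi and Shumyatsky proved that $|H:F_2(H)|$ is bounded in terms of $\ep$. We show that the optimal bound for soluble groups is $\exp((3+o(1))\ep^{-1}\log\log\ep^{-1})$, and that in every group this bounds the index of $F_2(H)$ in the soluble radical of $H$ (Theorem \ref{sharp}). For arbitrary groups we obtain $|H:F_2(H)|\le\exp(O(\ep^{-2}/\log\ep^{-1}))$ (Theorem \ref{general}). We also strengthen the conclusion to one that has a converse: the condition is equivalent to a uniform bound on the indices $|H:O_{p',p}(H)|$ (Theorem \ref{iff}).
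\end{abstract}
\maketitle

\section{Introduction}

For subgroups $X$ and $Y$ of a finite group, let $\pr(X,Y)$ be the proportion of commuting pairs in $X\times Y$. A lower bound on such a probability usually restricts the structure of the group. The model result is due to P.~M.~Neumann \cite{neumann}: if $\pr(G,G)\ge\ep$, then $G$ has a normal subgroup whose index and derived subgroup are bounded in terms of $\ep$. Detomi, Lucchini, Morigi and Shumyatsky \cite{dlms} considered groups in which, for every two distinct primes, some corresponding Sylow subgroups satisfy $\pr(P,Q)\ge\ep$. They proved that $|G:F_2(G)|$ is then bounded in terms of $\ep$. Here $F(G)$ is the Fitting subgroup and $F_2(G)/F(G)=F(G/F(G))$.

The following version for coprime automorphisms is due to Detomi, Guralnick, Morigi and Shumyatsky \cite[Theorem 1.2]{dgms}. We regard the trivial group as a Sylow $p$-subgroup when $p$ does not divide the group order.

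\begin{theorem}\label{old}
Let $A$ be a group of automorphisms of a finite group $G$ with $(|A|,|G|)=1$, and let $H=[G,A]$. Suppose that for every two distinct primes $p,q$ there are an $A$-invariant Sylow $p$-subgroup $P$ and an $A$-invariant Sylow $q$-subgroup $Q$ of $G$ with
\[\pr([P,A],[Q,A])\ge\ep>0.\]
Then $|H:F_2(H)|$ is bounded in terms of $\ep$.
\end{theorem}

In the sequel \cite{dgms2} the same authors treat profinite groups under a condition on a single pair of primes. These results are qualitative, and we know of no explicit bound for the index in Theorem \ref{old}. Our main theorem determines the best bound for soluble groups, including the constant in the exponent. We write $R(H)$ for the soluble radical of $H$.

\begin{theorem}\label{sharp}
Under the hypotheses of Theorem \ref{old},
\[\log|R(H):F_2(H)|\le(3+o(1))\,\frac1\ep\log\log\frac1\ep\]
as $\ep\to0$, uniformly in $G$ and $A$. The constant $3$ is best possible: as $\ep\to0$, equality is attained by groups $G$ of odd order with $|A|=2$.
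\end{theorem}

The constant arises as $2+1$. The two summands come from the reflection groups of dimensions three and two which can act on $F_2(H)/F(H)$. Without solubility we have the following bound.

\begin{theorem}\label{general}
There is an absolute constant $C$ such that, under the hypotheses of Theorem \ref{old} with $\ep\le1/2$,
\[\log|H:F_2(H)|\le\frac{C}{\ep^{2}\log(1/\ep)}.\]
\end{theorem}

We have not proved that Theorem \ref{general} is sharp. What is missing is arithmetical. Proposition \ref{arith} shows that the exponent $2$ cannot be lowered if, for primes $p$, the numbers $(p^{10}-1)/(p^2-1)$ factorize as the usual heuristics predict. We cannot prove this prediction.

A bound on $|H:F_2(H)|$ does not imply the hypothesis of Theorem \ref{old}, as large metanilpotent groups show. Our last theorem gives a stronger conclusion which does imply it. Recall that $O_{p',p}(H)$ is the largest normal subgroup of $H$ having a normal $p$-complement.

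\begin{theorem}\label{iff}
Let $A$ be a group of coprime automorphisms of a finite group $G$ and let $H=[G,A]$.
\begin{enumerate}
\item If the hypotheses of Theorem \ref{old} hold with $\ep\le1/2$, then $\log|H:O_{p',p}(H)|\le\ep^{-C}$ for every prime $p$, where $C$ is an absolute constant.
\item If $|H:O_{p',p}(H)|\le m$ for every prime $p$, then the hypotheses of Theorem \ref{old} hold with $\ep=m^{-2}$. Indeed, for all distinct primes $p,q$ the group $H$ has corresponding $A$-invariant Sylow subgroups with $\pr(P,Q)\ge m^{-2}$.
\end{enumerate}
\end{theorem}

In particular, up to a change of $\ep$, the condition of \cite{dgms} on $(G,A)$ is equivalent to the condition of \cite{dlms} on the group $[G,A]$.

We do not use Theorem \ref{old}. Its proof in \cite{dgms} rests on Neumann-type arguments and on a theorem of Hartley and Isaacs \cite{HI}, whose constant depends on $A$. We replace these with Lemma \ref{three} and Proposition \ref{power}, which have absolute constants. For simple groups we take from \cite[Section 5]{dgms} the use of regular unipotent elements and of primitive prime divisors, and add an averaging over pairs of primes. All three theorems use the classification of finite simple groups.

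Logarithms are natural, and implied constants are absolute unless a subscript shows otherwise.

\section{Coprime action}

All groups are finite, and simple groups are nonabelian. Whenever $A$ acts on a group $G$, we assume that $(|A|,|G|)=1$. The action need not be faithful. A \emph{chief series} of $G$ will mean a maximal series of $A$-invariant normal subgroups, and its factors are the \emph{chief factors}. Modules are finite-dimensional over a prime field whose characteristic does not divide $|A|$.

The following standard facts (see \cite[Chapters 3 and 4]{isaacs}) will mostly be used without comment.

\begin{lemma}\label{coprime}
Let $A$ act on $G$.
\begin{itemize}
\item[(i)] $G=[G,A]C_G(A)$ and $[G,A,A]=[G,A]$. The product is direct if $G$ is abelian.
\item[(ii)] $|G:C_G(A)|$ is the product of the indices $|U:C_U(A)|$ over the factors $U$ of a chief series.
\item[(iii)] Every $A$-invariant $p$-subgroup lies in an $A$-invariant Sylow $p$-subgroup $P$. All such $P$ are conjugate under $C_G(A)$, and $|G:C_G(A)|_p=|P:C_P(A)|\le|[P,A]|$.
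\item[(iv)] $[G,A]$ centralizes every $A$-invariant normal section of $G$ that is centralized by $A$.
\item[(v)] If $GA$ acts on a set and $G$ is transitive, then $C_G(A)$ is transitive on the fixed points of $A$.
\end{itemize}
\end{lemma}

We also need two well-known descriptions of $F(G)$. It consists of the elements of $G$ centralizing all chief factors inside the generalized Fitting subgroup $F^*(G)$. It also consists of the elements of $R(G)$ centralizing all chief factors inside $F(G)$.

\begin{lemma}\label{three}
Let $K=[K,A]$ be a $q$-group acting nontrivially on an irreducible $KA$-module $V$, and let $B=[V,A]$. Then $V=B+B^x+B^y$ for some $x,y\in K$. If $K$ is abelian, we can take $y=1$.

Consequently, every $KA$-module $V$ of characteristic other than $q$ satisfies $\dim[V,K]\le3\dim[V,A]$, and $3$ can be replaced by $2$ if $K$ is abelian.
\end{lemma}

\begin{proof}
We may assume that $K$ is faithful. The group $Y=\langle A,A^x,A^y\rangle$ contains all $[x,a]$ and $[y,a]$ with $a\in A$, and $[V,Y]=B+B^x+B^y$. It suffices to make $Y$ contain a nontrivial $A$-invariant subgroup $Z$ of $Z(K)$, for then $V=[V,Z]$.

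If some $x\in Z(K)$ is not fixed by $A$, take $y=1$ and $Z=[x,A]$. This covers the abelian case. Otherwise $K$ is nonabelian and $[Z(K),A]=1$. If we had $[Z_2(K),A]\le Z(K)$, then $[u,v^a]=[u^a,v^a]=[u,v]$ for all $u\in Z_2(K)$, $v\in K$ and $a\in A$. Then $Z_2(K)$ would centralize $[K,A]=K$, which is false. So $[x,a]\notin Z(K)$ for some $x\in Z_2(K)$ and $a\in A$. Since $K=[K,A]$, some commutator $[y,b]$ with $y\in K$ and $b\in A$ does not commute with $[x,a]$. Take $Z=\langle[[x,a],[y,b]]\rangle$.

The last assertion follows from Maschke's theorem.
\end{proof}

\begin{lemma}\label{half}
If $G=[G,A]$ and $GA$ acts transitively on a set of size $v\ge2$, then $A$ moves at least $v/2$ points.
\end{lemma}

\begin{proof}
Suppose that $A$ fixes a point, and let $G_1$ be its stabilizer in $G$. Then $G$ is transitive and $A$ has $|C_G(A):C_{G_1}(A)|$ fixed points. If $P_1\le P$ are $A$-invariant Sylow $p$-subgroups of $G_1$ and $G$, then $|C_P(A):C_{P_1}(A)|\le|P:P_1|$. So the number of fixed points divides $v$. It is not $v$, since the conjugates of $A$ generate $GA$.
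\end{proof}

We now fix notation for groups of Lie type, referring to \cite{carter,GLS3,MT}. Write $S=\mathbf G^F/Z$, where $\mathbf G$ is a simply connected simple algebraic group in characteristic $p$, of rank $\ell$ and with $N$ positive roots, and $Z=Z(\mathbf G^F)$. In this context $q$ denotes the usual field parameter. Put $t=\sqrt q$ for the Suzuki and Ree groups, and $t=q$ otherwise. Then
\[|\mathbf G^F|=t^N\prod_{i=1}^\ell(t^{d_i}-\varepsilon_i),\]
where $d_i\ge2$, $\sum d_i=N+\ell$, and the $\varepsilon_i$ are roots of unity. Also $|Z|\le\ell+1$ and $\ell\le N$, and $\log|S|=O(N\log t)$.

If $A$ acts nontrivially on a simple group $S$, then by the classification $S$ is of Lie type and $A$ induces a group of field automorphisms. Let $\al$ be one of them, of prime order $e$. Then $q=q_0^e$, and $C_S(\al)$ is the image in $S$ of the group of the same type with parameter $q_0$. As $e$ does not divide $|S|$, we have $e\ge3$, and $e\ge5$ unless $S$ is a Suzuki group. Since the Weyl group of $S$ is a section of $S$, we also have $\ell=O(e)$. Hence $\ell,e=O(\log q)$. The order formula gives
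\begin{equation}\label{index}
|S:C_S(\al)|_p\ge t^{2N/3},\qquad |S:C_S(\al)|_{p'}\ge8^{-\ell}t^{2(N+\ell)/3}.
\end{equation}
The index $|S:C_S(\al)|$ is not a prime power. Otherwise $S=C_S(\al)P$ for an $\al$-invariant Sylow subgroup $P$, and $S=[S,\al]\le P$.

\begin{lemma}\label{nonab}
Let $M$ be a nonabelian chief factor of $G=[G,A]$. Then $\log|M|=O(\log|M:C_M(A)|_{s'})$ for every prime $s$. Moreover, $|M:C_M(A)|$ is divisible by $16$ or by two distinct odd primes.
\end{lemma}

\begin{proof}
Write $M=S^v$ with $S$ simple. If $v\ge2$, then by Lemma \ref{half} the group $A$ has at most $3v/4$ orbits on the factors. So $|S|^{\lceil v/4\rceil}$ divides $|M:C_M(A)|$. Now $|S|$ has at least two odd prime divisors. Also $|S|_s^2\le|S|$, because $S$ has two Sylow $s$-subgroups with trivial intersection \cite{MZ}. Both claims follow.

If $v=1$, then $A$ acts nontrivially on $S$, and we take $\al$ as above. For large $q$ the first claim follows from \eqref{index}. For bounded $q$ there are only finitely many groups, and the index is not a prime power. If $p=2$, then $|S:C_S(\al)|_2=t^{N(1-1/e)}\ge16$. If $p$ is odd, the index is odd by the order formula, since $e$ is odd, and it is not a prime power.
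\end{proof}

\begin{lemma}\label{dim}
Let $G=[G,A]$ act nontrivially on an irreducible $GA$-module $U$. Suppose that the product of the orders of the nonabelian factors in a chief series of $G$ is at most $\mu$, where $\mu\ge2$. Then $\dim U=O(\log\mu)\dim[U,A]$.
\end{lemma}

\begin{proof}
We may assume that $G$ is faithful. If $U$ is imprimitive, then $A$ moves at least half of the blocks, so $\dim U\le4\dim[U,A]$.

Let $U$ be primitive. Since $F^*(G)$ contains its centralizer, $A$ does not centralize $F^*(G)$. So $K=[X,A]\ne1$, where $X$ is some $O_q(G)$ or is the product of the components of $G$. As $X$ acts homogeneously and $K$ is normal in $X$, we have $U=[U,K]$. In the first case Lemma \ref{three} applies. In the second case $K$ is a product of components and $|K:Z(K)|\le\mu$. Being perfect, $K$ is generated by at most $\log_2\mu$ commutators $[x,a]$. Each of them satisfies $\dim[U,[x,a]]\le2\dim[U,A]$.
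\end{proof}

Qualitative results of the following kind appear in \cite{AGS} and \cite[Lemma 2.10]{AGKS}.

\begin{proposition}\label{order}
Let $G=[G,A]$ and $O_p(G)=1$. Let $m\ge2$, and suppose that $\prod_{q\ne p}|[Q,A]|\le m$, where $Q$ denotes an $A$-invariant Sylow $q$-subgroup. Then $\log|G|=O(\log^8m)$.
\end{proposition}

\begin{proof}
We have $|G:C_G(A)|_{p'}\le m$, so by Lemma \ref{nonab} we can take $\log\mu=O(\log m)$ in Lemma \ref{dim}. The group $F=F(G)$ is a $p'$-group. Hence the product of the orders of the non-central chief factors inside $F^*(G)$ has logarithm $O(\log^2m)$. The group $G/F$ acts faithfully on the product of these factors. Since $|\Aut(X)|\le|X|^{\log_2|X|}$ for every group $X$, we get $\log|G:F|=O(\log^4m)$.

Modulo $F$, the group $G$ is generated by $s\le\log_2|G:F|$ commutators $[g_i,a_i]$. Put $g_0=1$ and $Y=\langle A^{g_0},\dots,A^{g_s}\rangle$, so that $GA=FY$. Then $M=[F,Y]=\prod_i[F,A]^{g_i}$ is normal in $GA$ and has order at most $m^{s+1}$.

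In $\bar G=G/M$ the subgroup $\bar F$ is centralized by $A$, and hence is central. It lies in $\bar G'$, because $A$ has no nontrivial fixed points on $\bar G/\bar G'$. By Wiegold's theorem \cite{wiegold}, a group whose centre has index $j$ has derived subgroup of order at most $j^{\log_2j}$. Thus $\log|\bar F|=O(\log^8m)$.
\end{proof}

The next lemma describes the relevant reflection groups. We prove it directly, since $p$ is not assumed to be prime to $|H|$.

\begin{lemma}\label{reflection}
Let $p\ge5$, and let $H=[H,A]\ne1$ act faithfully on an irreducible $\F_pHA$-module $U$ with $\dim[U,A]=1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $H$ is a $3$-group or is quaternion of order $8$.
\item[(b)] $H$ is cyclic of odd order dividing $p-1$ or $p+1$.
\item[(c)] $H$ has odd order and has an abelian normal subgroup of index $3$, and every prime $q\ge5$ dividing $|H|$ divides $p-1$.
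\end{itemize}
\end{lemma}

\begin{proof}
As $U=[U,A]\oplus C_U(A)$, the group $A$ induces a cyclic group $\langle\al\rangle$ on $U$. The group $\Gamma=H\langle\al\rangle$ is generated by the conjugates of $\al$, and $H=[H,\al]\le\SL(U)$. The field $\mathrm{End}_\Gamma(U)$ preserves the line $[U,\al]$, so $U$ is absolutely irreducible. Put $d=\dim U$ and extend scalars to the algebraic closure.

\emph{Case 1: $\Gamma$ is imprimitive.} The element $\al$ moves some block. Since $\dim[U,\al]=1$, the blocks are lines and $\al$ induces a transposition. So $\al$ has even order and $H$ has odd order. A transitive group generated by transpositions is symmetric, so $H$ induces $\Alt(d)$ on the blocks, and $d\le3$. The kernel $D$ of this action of $H$ is an abelian $p'$-group. If $d=2$, then $H=D\le\SL_2(p)$ and (b) holds.

Let $d=3$, and let $Q\ne1$ be the Sylow $q$-subgroup of $D$, where $q\ge5$. The three characters of $Q$ on the blocks are permuted by $\Gamma$ as $\Sym(3)$. They are distinct, since $Q$ is not scalar. The map $\chi\mapsto\chi^p$ permutes them and commutes with $\Sym(3)$, so it fixes them. Thus $q$ divides $p-1$, and (c) holds.

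\emph{Case 2: $\Gamma$ is primitive and $[F(H),\al]\ne1$.} Choose $Q=O_q(H)$ with $K=[Q,\al]\ne1$. As in Lemma \ref{dim} we have $U=[U,K]$, so $d\le3$ by Lemma \ref{three}. Abelian normal subgroups of $\Gamma$ are scalar. Hence $Q$ is nonabelian, and so is $E=Z_2(Q)$. It follows that $d=q$ and that $E$ is irreducible, with $|Z(E)|=q$ and $|E|=q^3$.

Now $\Aut(E)$ is a $\{2,3\}$-group and $C_\Gamma(E)$ is scalar. So $H$ is a $\{2,3\}$-group, and $|\al|$ is divisible by the prime in $\{2,3\}$ other than $q$. Therefore $H$ is a $q$-group. If $q=2$, then $H\le\SL_2(p)$ is a generalized quaternion group with an automorphism of order $3$, so $|H|=8$. Thus (a) holds.

Note that in Cases 1 and 2 either $\al$ has even order or $|H|=8$.

\emph{Case 3: $[F(H),\al]=1$.} Then $F(H)$ is central, so $H$ is insoluble. By the Feit--Thompson theorem $\al$ has odd order. Let $Q$ be an $\al$-invariant Sylow $q$-subgroup with $q\ne p$ and $K=[Q,\al]\ne1$. Every irreducible $K\langle\al\rangle$-summand of $[U,K]$ contributes to $[U,\al]$, so there is only one. Cases 1 and 2, applied to $K$, give $|K|=8$. Hence $|H:C_H(\al)|$ divides $8p^j$ for some $j$. This contradicts Lemma \ref{nonab}.
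\end{proof}

\section{Commuting probability}

Recall from \cite[Section 2]{dlms} that $\pr(X,Y)$ does not decrease on passing to subgroups or to homomorphic images, and that it is multiplicative over direct products. If $X$ and $Y$ do not commute elementwise, then $\pr(X,Y)\le3/4$.

If $B$ is a subspace of a $K$-module $V$, we compute $\pr(K,B)$ in the semidirect product. Thus
\[\pr(K,B)=\frac1{|K|}\sum_{x\in K}\frac1{|B:C_B(x)|}=\frac1{|B|}\sum_{b\in B}\frac1{|K:C_K(b)|}.\]
The two parts of the next lemma are variants of \cite[Lemma 2.4]{dgms2} and \cite[Lemma 2.1]{dlms}.

\begin{lemma}\label{basic}
Let $V$ be a $K$-module.
\begin{enumerate}
\item For subspaces $B_1,B_2$ we have $\pr(K,B_1+B_2)\ge\pr(K,B_1)\pr(K,B_2)$.
\item Let $V=V_1\oplus\dots\oplus V_s$ be a direct sum of submodules, and let $B_i\le V_i$ be subspaces. Let $L_i$ be the group induced on $V_i$ by $C_K(V_1\oplus\dots\oplus V_{i-1})$. Then $\prod|L_i|=|K:C_K(V)|$ and $\pr(K,\bigoplus B_i)\le\prod\pr(L_i,B_i)$.
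\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b_i\in B_i$ uniformly and independently. Their sum is uniformly distributed in the sum of the $B_i$. For (1) use $|K:C_K(b_1+b_2)|\le|K:C_K(b_1)|\,|K:C_K(b_2)|$. For (2) use $|K:C_K(\sum b_i)|\ge\prod|L_i:C_{L_i}(b_i)|$.
\end{proof}

\begin{lemma}\label{quarter}
If a $q$-group $K$ acts faithfully on a module $V$ of characteristic other than $q$, then $\pr(K,V)\le|K|^{-1/4}$.
\end{lemma}

\begin{proof}
We use induction on $|K|+\dim V$. By Lemma \ref{basic}(2) we may assume that $V$ is irreducible and $K\ne1$.

Suppose that $K$ has a cyclic subgroup $M\ne1$ of index at most $2$. Every subgroup of $M$ is normal in $K$, so $M$ is semiregular on the nonzero vectors. Then $|V|\ge|M|+1$ and
\[\pr(K,V)\le\pr(M,V)\le\frac2{|M|+1}\le(2|M|)^{-1/4}\le|K|^{-1/4}.\]

Otherwise $K$ has a normal elementary abelian subgroup of order $q^2$. Its centralizer $M$ has index $q$, and it has $q$ homogeneous components on $V$. Each $x\notin M$ permutes them cyclically, so $|C_V(x)|\le|V|^{1/2}$. By induction
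\[\pr(K,V)\le q^{-3/4}|K|^{-1/4}+(1-q^{-1})|V|^{-1/2}.\]
Wolf's bound for completely reducible nilpotent linear groups \cite[Theorem 3.3]{MW} gives $|K|\le|V|^{8/5}/2$. As $|V|\ge8$, we get $|V|^{-1/2}\le\frac34|K|^{-1/4}$. It remains to note that $\frac34(1-q^{-1})\le1-q^{-3/4}$.
\end{proof}

\begin{proposition}\label{power}
Let $K=[K,A]$ be a $q$-group acting faithfully on a $KA$-module $V$ of characteristic other than $q$. Then $\pr(K,[V,A])\le|K|^{-1/12}$.
\end{proposition}

\begin{proof}
Write $V=\bigoplus V_i$ with $V_i$ irreducible for $KA$. Put $B_i=[V_i,A]$ and define $L_i$ as in Lemma \ref{basic}(2). Since $L_i$ is normalized by $K$, we have $\pr(L_i,B_i^x)=\pr(L_i,B_i)$ for $x\in K$. If $L_i\ne1$, then Lemmas \ref{three}, \ref{basic}(1) and \ref{quarter} give
\[\pr(L_i,B_i)^3\le\pr(L_i,V_i)\le|L_i|^{-1/4}.\]
Now apply Lemma \ref{basic}(2).
\end{proof}

For most large primes much more is true. Given a real number $n\ge2$, let $\E=\E(n)$ be the set of primes dividing $|\GL_{2j}(r)|$ for some prime $r$ and some $j\ge2$ with $r^j\le n^{3/2}$. There are $O(n^{3/4})$ such pairs $(r,j)$, and $\log|\GL_{2j}(r)|=O(\log^2n)$ for each of them. Hence
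\begin{equation}\label{sizeE}
|\E|=O(n^{3/4}\log^2n).
\end{equation}
Note that $\E$ contains all primes up to $n^{3/4}$.

\begin{lemma}\label{large}
Let $n$ be sufficiently large and let $p\notin\E$. Let $K=[K,A]\ne1$ be a $p$-group acting faithfully on a $KA$-module $V$ of characteristic $r\ne p$, and suppose that $\pr(K,[V,A])\ge1/n$. Then $K$ is cyclic, and one of the following holds:
\begin{itemize}
\item[(i)] $p\le n/(1-n^{-1/2})$;
\item[(ii)] $p$ divides $r^2-1$ and $1/p+1/r\ge1/n$.
\end{itemize}
In particular, $p\le2n+1$.
\end{lemma}

\begin{proof}
Put $B=[V,A]$. Suppose first that $K$ is nonabelian. Passing to a summand of $V$ and a nonabelian quotient of $K$, we may assume that $V$ is irreducible. Let $V_1$ be a homogeneous component for $K$, and let $B_1$ be the projection of $B$ to $V_1$. If $V_1\ne V$, then $B_1=V_1$. In any case $\dim B_1\ge\frac13\dim V_1$ by Lemma \ref{three}. The group $\bar K$ induced on $V_1$ is nonabelian, so $\dim V_1\ge p$. Its nontrivial central elements fix no nonzero vector.

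Let $L$ be a normal subgroup of $\bar K$ of order $p^2$. A non-central element $x\in L$ is conjugate to $xz^i$ for $0\le i<p$, where $z$ is central of order $p$. The fixed spaces of these $p$ elements are independent. So $\dim C_{V_1}(x)\le(\dim V_1)/p$ whenever $1\ne x\in L$. Hence
\[\pr(K,B)\le\pr(L,B_1)\le p^{-2}+2^{1-p/3}.\]
This is less than $1/n$, because $p>n^{3/4}$. Therefore $K$ is abelian.

We claim that
\begin{equation}\label{halfdim}
\dim[V,x]\le2\dim[B,x]\qquad\text{for all }x\in K.
\end{equation}
To prove this, extend scalars. We may assume that $V$ is the sum of the weight spaces $V_\chi$ of $K$ over one $A$-orbit of nontrivial characters. This orbit has at least two members, since $K=[K,A]$. Moreover $V=B+V_\chi$ for every $\chi$ in the orbit. If $\chi(x)=1$ for some $\chi$, then $[V,x]=[B,x]$. Otherwise $x-1$ is invertible and $\dim[B,x]=\dim B\ge\frac12\dim V$. This proves \eqref{halfdim}.

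Let $1\ne x\in K$ and write $|B:C_B(x)|=r^j$. By \eqref{halfdim}, $j\ge1$ and $p$ divides $|\GL_{2j}(r)|$. If $p$ does not divide $r^2-1$, then $j\ge2$, and so $r^j>n^{3/2}$ by the definition of $\E$. Then $1/n\le1/|K|+n^{-3/2}$. Thus $|K|\le n/(1-n^{-1/2})<p^2$, and the lemma holds with (i).

Now let $p$ divide $r^2-1$, so that $r\ge p-1$. Since $\pr(K,B)\le1/|K|+1/r$, (ii) holds. Suppose that $K$ has an elementary abelian subgroup $L$ of order $p^2$. As $K\le\SL(V)$ and $\SL_2(r)$ has cyclic Sylow $p$-subgroups, $\dim[V,L]\ge3$. So every $x\in L$ outside the kernels of three suitable nontrivial characters has $\dim[V,x]\ge3$. By \eqref{halfdim} such an $x$ has $j\ge2$. This gives
\[\pr(L,B)\le p^{-2}+3(pr)^{-1}+r^{-2}=O(n^{-3/2}),\]
a contradiction. Hence $K$ is cyclic.
\end{proof}

\section{The soluble radical}

In this section we prove Theorem \ref{sharp}. If $P$ is an $A$-invariant Sylow subgroup of $G$, then $[P,A]=[P\cap[G,A],A]$. So for all the upper bounds we may replace $G$ by $[G,A]$. We put $n=1/\ep$ and work under the following assumption.

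\begin{hypothesis}\label{00}
We have $n\ge2$ and $G=[G,A]$. For every two distinct primes $p,q$ there are corresponding $A$-invariant Sylow subgroups $P,Q$ of $G$ with $\pr([P,A],[Q,A])\ge1/n$.
\end{hypothesis}

The hypothesis passes to quotients by $A$-invariant normal subgroups. It remains true when $n$ is increased, so we may always assume that $n$ is large. Conjugating by $C_G(A)$, we may prescribe one of $P$ and $Q$.

\begin{lemma}\label{graded}
Assume Hypothesis \ref{00}. Let $W$ be the direct sum of some of the abelian $p$-factors of a chief series of $G$. Let $Q$ be an $A$-invariant Sylow $q$-subgroup, where $q\ne p$. Then $\pr([Q,A],[W,A])\ge1/n$. The image of $[Q,A]$ in $G/C_G(W)$ has order at most $n^{12}$, and $O_p(G/C_G(W))=1$.
\end{lemma}

\begin{proof}
Choose $P$ to match $Q$ and put $B=[P,A]$. Let $U_i=G_i/G_{i+1}$ be the factors of the series, and let $B_i$ be the image of $B\cap G_i$ in $U_i$. If $U_i$ is a $p$-group, it is covered by $P\cap G_i$, so $B_i\ge[U_i,A]$. For every $x\in[Q,A]$ we therefore have
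\[|B:C_B(x)|\ge\prod_i|B_i:C_{B_i}(x)|\ge|[W,A]:C_{[W,A]}(x)|.\]
Averaging the reciprocals gives the first claim. The second follows from Proposition \ref{power}. The third holds because $W$ is a completely reducible $GA$-module.
\end{proof}

Until the end of the proof of the upper bound we assume Hypothesis \ref{00}, and we fix a chief series through $F(G)$ and $F_2(G)$. Let $W_p$ be the direct sum of its non-central $p$-factors between $F(G)$ and $F_2(G)$. We call these factors the summands of $W_p$. Put $H_p=G/C_G(W_p)$. The second description of the Fitting subgroup, applied to $G/F(G)$, gives
\begin{equation}\label{product}
|R(G):F_2(G)|\le\prod_p|H_p|.
\end{equation}

\begin{lemma}\label{layer}
Let $U$ be a summand of $W_p$. Then $[U,A]$ is a nontrivial section of a $p$-group $K=[K,A]$ which acts faithfully on a $KA$-module $V$ of characteristic $r\ne p$, with $\pr(K,[V,A])\ge1/n$. In particular, $|[U,A]|\le n^{12}$.
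\end{lemma}

\begin{proof}
We have $[U,A]\ne1$ because $U$ is not central. Let $L/F(G)=O_p(G/F(G))$. The group $L$ centralizes the $p$-factors inside $F(G)$. So $L/F(G)$ embeds in the product of the $p$-groups $L/C_L(V)$, where $V$ runs over the other factors inside $F(G)$. By the Jordan--H\"older theorem, $U$ is isomorphic to a chief factor lying in one of the groups $L/C_L(V)$. Put $K=[L/C_L(V),A]$. This group lies in the image of $[P,A]$, where $P$ is an $A$-invariant Sylow $p$-subgroup of $G$. Now apply Lemma \ref{graded} and Proposition \ref{power}.
\end{proof}

\begin{lemma}\label{crude}
For every prime $p$ we have $\log|H_p|=O(\log^{24}n)$.
\end{lemma}

\begin{proof}
Let $d$ be the largest integer with $p^d\le n^{12}$. Let $Q$ be an $A$-invariant Sylow $q$-subgroup of $H_p$ with $q\ne p$ and $[Q,A]\ne1$. Then $[Q,A]$ acts nontrivially on some summand $U$. By Lemmas \ref{layer} and \ref{three}, $\dim[U,[Q,A]]\le3d$. So $q$ divides $|\GL_{3d}(p)|$, which leaves $O(\log^2n)$ possibilities for $q$. By Lemma \ref{graded}, Proposition \ref{order} applies with $\log m=O(\log^3n)$.
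\end{proof}

Let $\omega(j)$ denote the number of distinct prime divisors of $j$.

\begin{lemma}\label{fine}
For every $\eta>0$ there is a constant $c_\eta$ such that, if $n$ is sufficiently large and $p\notin\E$, then
\[\log|H_p|\le\Bigl(c_\eta+(1+\eta)\bigl(2\omega(p-1)+\omega(p+1)\bigr)\Bigr)\log n.\]
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_s$ be the summands of $W_p$ and put $B_i=[U_i,A]$. By Lemmas \ref{layer} and \ref{large}, each $B_i$ has dimension one. So $H=H_p$ is a subdirect product of groups as in Lemma \ref{reflection}. Let $Q\ne1$ be an $A$-invariant Sylow $q$-subgroup of $H$, and put $K=[Q,A]$.

If $q\le3$, then $H$ has a normal $q$-complement. So $Q$ is a quotient of $H=[H,A]$, and $|Q|=|K|\le n^{12}$.

Let $q\ge5$. Then $q$ divides $p^2-1$, and $Q$ is abelian and normal. The group $E=H/C_H(Q)$ is an abelian $3$-group with $E=[E,A]$, and $E=1$ if $q$ divides $p+1$. We have $Q=C_Q(E)\times[Q,E]$. The Sylow $q$-subgroup of $H/[Q,E]$ is central, hence is a direct factor. Therefore $C_Q(E)=[C_Q(E),A]$. Lemma \ref{three}, applied to the $EA$-composition factors of $[Q,E]$, gives $|[Q,E]|\le|[Q,E,A]|^2$. Consequently
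\begin{equation}\label{QK}
|Q|\le|K|^2\ \text{ if } q\mid p-1,\qquad |Q|=|K|\ \text{ if } q\mid p+1.
\end{equation}

If $K$ acts nontrivially on $U_i$, then $[U_i,K]$ contains $B_i$ and has dimension at most $2$, by Lemma \ref{three}. So $K$ acts on $[U_i,K]$ as a $q$-subgroup of $\SL_2(p)$. Such a subgroup has order at most $p+1$ and is semiregular on the nonzero vectors. Define $L_i$ as in Lemma \ref{basic}(2), and put $\theta_q=1-\log3/\log q>0$. If $L_i\ne1$, then
\[\pr(L_i,B_i)\le\frac1{|L_i|}+\frac1p\le\frac3{|L_i|}\le|L_i|^{-\theta_q}.\]
By Lemmas \ref{graded} and \ref{basic}(2), $\log|K|\le\theta_q^{-1}\log n$. As $\theta_q\to1$ when $q\to\infty$, the result follows from \eqref{QK}.
\end{proof}

Let $\pi(x)$ count the primes up to $x$, and let $\pi(x;q,a)$ count those congruent to $a$ modulo $q$. The Bombieri--Vinogradov theorem \cite[Chapter 28]{davenport} and Mertens' estimate give, for either sign and for $3\le y\le x^{1/3}$,
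\begin{equation}\label{BV}
\sum_{q\le y,\ q\text{ prime}}\pi(x;q,\pm1)=\pi(x)(\log\log y+O(1)).
\end{equation}
An integer up to $x+1$ has at most three prime divisors exceeding $x^{1/3}$. Hence we have the classical estimate
\begin{equation}\label{omega}
\sum_{p\le x}\omega(p\pm1)=\pi(x)(\log\log x+O(1)).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{sharp}]
Fix $\eta>0$ and let $n\to\infty$. By \eqref{product} we have to estimate $\sum_p\log|H_p|$.

By \eqref{sizeE} and Lemma \ref{crude}, the primes in $\E$ contribute $o(n)$. By Lemma \ref{fine}, \eqref{omega} and the prime number theorem, the other primes $p\le(1+\eta)n$ contribute at most
\[(3(1+\eta)^2+o(1))\,n\log\log n.\]

Let $\mathcal R$ be the set of the remaining primes with $H_p\ne1$. If $p\in\mathcal R$, then Lemma \ref{layer} puts us in case (ii) of Lemma \ref{large}. So $p\le2n+1$, and there is a prime $r\equiv\pm1\pmod p$ with $1/r\ge1/n-1/p>\eta/p$. Thus $hp\pm1$ is prime for some $h\le1+1/\eta$. For fixed $h$, Brun's sieve \cite[Theorem 3.12]{HR} shows that there are $O_h(x/\log^2x)$ primes $p\le x$ with $hp\pm1$ prime. Hence $|\mathcal R|=O_\eta(n/\log^2n)$.

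Let $\tau$ be the divisor function. We have $\omega(j)\le\kappa+2^{-\kappa}\tau(j)$ for every $\kappa$, and $\sum_{j\le x}\tau(j)=O(x\log x)$. Taking $\kappa=3\log_2\log n$ we obtain
\[\sum_{p\in\mathcal R}\omega(p\pm1)=O_\eta\Bigl(\frac{n\log\log n}{\log^2n}\Bigr).\]
By Lemma \ref{fine}, the primes in $\mathcal R$ contribute $o(n)$. Since $\eta$ is arbitrary, the bound follows.
\end{proof}

To show that the bound is attained we borrow a device from the example in \cite[Section 4]{dgms}: different factors act on modules of different characteristics.

\begin{proof}[Proof of the sharpness in Theorem \ref{sharp}]
Let $n$ be large and put $y=n^{1/\log\log n}$. Let $I$ be the set of triples $\iota=(p,q,i)$, where $p$ and $q$ are primes and
\[5\le q\le y<p\le n,\qquad q\mid p^2-1,\qquad 1\le i\le\Bigl\lfloor\frac{\log n}{\log q}\Bigr\rfloor.\]
Let $\Sigma=\Sym(3)=\langle c,\al\rangle$, where $c$ has order $3$ and $\al$ has order $2$. For each $\iota\in I$ we define a group $X_\iota=U_\iota\rtimes(T_\iota\rtimes\Sigma)$ as follows.

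If $q$ divides $p-1$, let $U_\iota=\F_p^3$. Let $T_\iota$ be the group of order $q^2$ formed by the diagonal matrices of determinant $1$ and order dividing $q$. Let $\Sigma$ act by permutation matrices.

If $q$ divides $p+1$, let $U_\iota=\F_{p^2}$, and let $T_\iota$ be the subgroup of order $q$ of $\F_{p^2}^{*}$. Let $c$ act trivially, and let $\al$ act as the Frobenius map.

In both cases $|[U_\iota,\al]|=p$ and $|[T_\iota,\al]|=q$. Choose distinct primes $r_\iota>n$, and let $V_\iota$ be the regular $\F_{r_\iota}X_\iota$-module. Put
\[G=\Bigl(\prod_{\iota\in I}V_\iota U_\iota T_\iota\Bigr)\rtimes\langle c\rangle,\qquad A=\langle\al\rangle,\]
where the product is direct and $\Sigma$ acts on every factor. The group $G$ has odd order.

The following are $\al$-invariant Sylow subgroups of $G$: the group $\langle c\rangle$, the groups $V_\iota$, the product $P_p$ of the $U_\iota$ with a given $p$, and the product $Q_q$ of the $T_\iota$ with a given $q$. We have $\pr(\langle c\rangle,X)\ge1/3$ for every subgroup $X$. The centralizer of $V_\iota$ has index at most $p$ in $[P_p,\al]$ and index at most $q$ in $[Q_q,\al]$. By the restriction on $i$, the centralizer of $P_p$ has index at most $n$ in $[Q_q,\al]$. All other pairs commute. So the hypotheses of Theorem \ref{old} hold with $\ep=1/n$.

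Write $V$, $U$ and $T$ for the products of all the $V_\iota$, $U_\iota$ and $T_\iota$. The group $G/V$ acts faithfully and coprimely on $V$, and so does $T\langle c\rangle$ on $U$. Hence $F(G)=V$ and $F_2(G)=VU$. The normal subgroup $H=[G,A]$ contains $T$, so $|H:F_2(H)|\ge|T|$. Since $\lfloor\log n/\log q\rfloor\log q\ge\log(n/y)$, we deduce from \eqref{BV} that
\begin{align*}
\log|T|&\ge\log(n/y)\sum_{5\le q\le y}\bigl(2\pi(n;q,1)+\pi(n;q,-1)-3y\bigr)\\
&=(3+o(1))\,n\log\log n.\qedhere
\end{align*}
\end{proof}

\section{The case when the radical is trivial}

We return to the notation of Section 2 for a simple group $S$ of Lie type. Let $k$ be the largest integer for which the cyclotomic factor $\Phi_k(q)$ occurs in the order formula of $S$. For the classical groups, $k=\ell+1$ in type $A_\ell$, $k=2\ell-2$ in type $D_\ell$, and $k=2\ell+2$ in type ${}^2A_\ell$ with $\ell$ even. In the other classical cases $k=2\ell$. For the exceptional groups the values are:
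\[\begin{array}{c|c|c|c|c}
{}^2B_2&G_2,\ {}^2G_2&{}^3D_4,\ F_4,\ {}^2F_4,\ E_6&{}^2E_6,\ E_7&E_8\\ \hline
4&6&12&18&30
\end{array}\]
Thus $\ell<k=O(\ell)$.

A prime is a \emph{primitive divisor} of $x^j-1$ if $x$ has order $j$ modulo that prime. It is well known that for $x\ge2$ and $j\ge3$ the part of $x^j-1$ composed of primitive divisors is at least
\begin{equation}\label{ppd}
\Phi_j(x)/j\ge x^{\varphi(j)}/(4j).
\end{equation}
The order formulas of the proper Levi subgroups of $S$ involve only factors $\Phi_j(q)$ with $j<k$. So a primitive divisor of $q^k-1$ does not divide the order of a proper parabolic subgroup. It does not divide $|Z|$ either. Primes of this kind are used in \cite[Section 5]{dgms}, following Guralnick, Shareshian and Woodroofe.

\begin{lemma}\label{torus}
Let $s$ be a primitive divisor of $q^k-1$ and let $Q$ be a Sylow $s$-subgroup of $S$. All nontrivial elements of $Q$ have the same centralizer $T$, which is an abelian $p'$-group of order at most $(t+1)^\ell$. For every subgroup $X$ of $S$,
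\[\pr(X,Q)=1-\Bigl(1-\frac1{|Q|}\Bigr)\Bigl(1-\frac1{|X:X\cap T|}\Bigr).\]
\end{lemma}

\begin{proof}
Let $1\ne x\in Q$. By the Borel--Tits theorem \cite[Theorem 26.5]{MT}, the centralizer of a nontrivial $p$-element lies in a proper parabolic subgroup. So $C_S(x)$ is a $p'$-group. Lift $x$ to an $s$-element of $\mathbf G^F$. The centralizer of this lift in $\mathbf G$ is connected and reductive, and its group of $F$-fixed points is a $p'$-group. So it is a maximal torus. As $s$ does not divide $|Z|$, it follows that $C_S(x)$ is abelian of order at most $(t+1)^\ell$. Comparing $x$ with a nontrivial element of $Z(Q)$, we see that $C_S(x)$ does not depend on $x$. The formula is now immediate.
\end{proof}

\begin{lemma}\label{simple}
Let $n\ge2$ and let $S$ be a simple group. Suppose that for every two distinct primes $S$ has corresponding Sylow subgroups that commute with probability at least $1/n$. Then $\log|S|=O(n\log^2n)$.
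\end{lemma}

\begin{proof}
We may ignore finitely many groups. Let $S=\Alt(m)$ and choose a prime $r$ with $m/2<r\le m$. The centralizer of an $r$-cycle in any Sylow $2$-subgroup has index at least $(r!)_2/2\ge2^{(r-3)/2}$. So $1/n\le1/r+2^{-(r-3)/2}$. This gives $m=O(n)$ and $\log|S|=O(n\log n)$.

Let $S$ be of Lie type. If $|S|_p\le2n$, then $\log|S|=O(\log n)$. So assume that $|S|_p>2n$. If no element of order $s\ne p$ commutes with an element of order $p$, then $1/n\le1/|S|_p+1/|S|_s$, and so $|S|_s\le2n$. For $S=\PSL_2(q)$ this applies to every $s\ne p$, and $\log|S|=O(n\log n)$.

In the other cases $k\ge3$, and it applies to the primitive divisors of $q^k-1$. These are congruent to $1$ modulo $k$, so there are at most $2n/k$ of them. By \eqref{ppd},
\[k\varphi(k)\log q\le2n\log(2n)+k\log(4k).\]
Since $k/\log k=O(\varphi(k))$, it follows that $k^2\log q=O(n\log^2n)$. Finally, $\log|S|=O(k^2\log q)$.
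\end{proof}

It is shown in \cite[Section 5]{dgms} that $[U,\al]$ contains a regular unipotent element. We need to know that most of its elements are regular.

\begin{lemma}\label{regular}
Let $\al$ be a coprime field automorphism of $S$ of prime order $e$. Let $U$ be an $\al$-invariant Sylow $p$-subgroup and let $X\ne1$ be a $p'$-subgroup of $S$. Then $[U,\al]$ does not centralize $X$, and
\[\pr([U,\al],X)\le\ell q^{-2/3}+1/|X|.\]
\end{lemma}

\begin{proof}
We may take $U$ to be the standard unipotent subgroup. Reading off the coordinates at the simple roots gives a homomorphism of $U$ onto $\prod_J\F_{q_J}$. Here $J$ runs over the orbits of simple roots under the twisting symmetry, and $q_J=t^{|J|}\ge q$. The automorphism $\al$ acts on each $\F_{q_J}$ as a field automorphism of order $e$. So $[U,\al]$ maps onto $\prod_J[\F_{q_J},\al]$, where each factor has order $q_J^{1-1/e}\ge q^{2/3}$.

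An element with all these coordinates nonzero is regular unipotent, and its centralizer in $S$ is a $p$-group \cite[Section 5.1]{carter}. Thus $[U,\al]$ contains such elements, and the proportion of other elements is at most $\ell q^{-2/3}$.
\end{proof}

\begin{proposition}\label{field}
Assume Hypothesis \ref{00} with $G=S_1\times\dots\times S_v$, where the $S_i$ are $A$-invariant simple groups. Then $\log|G|=O(n^2/\log n)$.
\end{proposition}

\begin{proof}
For each $i$ choose an automorphism $\al_i$ of $S_i$ of prime order that is induced by $A$. For each pair of distinct primes $r,s$ fix Sylow subgroups $R,Q$ as in the hypothesis, and put
\[w_i(r,s)=-\log\pr([R\cap S_i,\al_i],[Q\cap S_i,\al_i])\ge0.\]
By multiplicativity,
\begin{equation}\label{budget}
\sum_iw_i(r,s)\le\log n.
\end{equation}
When discussing one factor we drop the index $i$ and use the notation of Section 2. Call a factor \emph{small} if $q^{2/3}\le2\ell n$. As always, $n$ is assumed to be large.

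For a small factor we have $q\le n^2$, because $\ell=O(\log q)$. So $q_0\le n^{2/3}$ and $\ell,e=O(\log n)$. There are therefore $O(n^{2/3}\log^2n)$ possibilities for the type, $\ell$, $q_0$ and $e$. For each possibility choose a prime $r\ne p$ dividing $|S:C_S(\al)|$. Lemma \ref{regular} gives $w(p,r)\ge\log(4/3)$, so by \eqref{budget} this possibility occurs $O(\log n)$ times. Since $\log|S|=O(\log^3n)$, the small factors contribute $O(n^{2/3}\log^6n)$ to $\log|G|$.

Now let $S$ be a factor with $q^{2/3}>2\ell n$. By Lemma \ref{regular},
\begin{equation}\label{twon}
|[R,\al]|<2n
\end{equation}
for every $\al$-invariant Sylow $r$-subgroup $R$ of $S$ with $r\ne p$.

Let $\sigma$ be the set of primitive divisors of $q_0^{ke}-1$. Each $s\in\sigma$ is a primitive divisor of $q^k-1$. By the maximality of $k$, it does not divide $|C_S(\al)|$. So an $\al$-invariant Sylow $s$-subgroup $Q$ of $S$ satisfies $Q=[Q,\al]$, and $|Q|<2n$. Since $\varphi(ke)\ge e-1$ and $k,e=O(\log q)$, we obtain from \eqref{ppd} that
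\begin{equation}\label{first}
\prod_{s\in\sigma}|S|_s\ge\frac{q^{2/3}}{4ke}\ge q^{1/2}\ge(2n)^{3/4}.
\end{equation}

Fix $s\in\sigma$. For a prime $r\ne p,s$, let $R$ and $Q$ be the Sylow subgroups of $S$ that define $w(r,s)$. Put $T=C_S(Q)$ and $m_r=|[R,\al]:[R,\al]\cap T|$. The order of $T$ does not depend on $r$, and $m_r\ge|S:C_S(\al)|_r/|T|_r$. Also $|T|_s=|S:C_S(\al)|_s$. By \eqref{index} and Lemma \ref{torus},
\begin{equation}\label{second}
\prod_{r\ne p,s}m_r\ge\frac{|S:C_S(\al)|_{p'}}{|T|}\ge16^{-\ell}t^{(2N-\ell)/3}\ge t^{N/4},
\end{equation}
where we used $\ell\le N$ and the fact that $t$ is large. By \eqref{twon} we have $m_r<2n$. In particular, $m_r=1$ for $r\ge2n$.

For positive integers $a\le b$ we have $1-(1-1/a)(1-1/b)\le(2a-1)/a^2\le a^{-1/3}$. So Lemma \ref{torus} gives
\[w(r,s)\ge\frac13\min(\log m_r,\log|S|_s)\ge\frac{\log m_r\,\log|S|_s}{3\log(2n)}.\]
Summing this and using \eqref{first} and \eqref{second}, we find
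\[\sum_{r,s<2n,\ r\ne s}w(r,s)\ge\frac{N\log t}{16}.\]
Recall that $\log|S|=O(N\log t)$. Now sum over all factors that are not small, and apply \eqref{budget}. These factors contribute $O(\pi(2n)^2\log n)=O(n^2/\log n)$ to $\log|G|$.
\end{proof}

In the next proof, the count of the factors moved by $A$ follows the idea of \cite[Section 5]{dgms2}.

\begin{proposition}\label{noradical}
Under Hypothesis \ref{00}, $\log|G:R(G)|=O(n^2/\log n)$.
\end{proposition}

\begin{proof}
We may assume that $R(G)=1$. Write the socle as $M_0\times M_1$. Here $M_0$ is the product of those minimal $A$-invariant normal subgroups that are simple, and $M_1$ is the product of the others. Then $G$ embeds in the product of the automorphism groups of these minimal subgroups. Recall that $|\Aut(S)|\le|S|^2$ for a simple group $S$, as $S$ is $2$-generated.

By Lemma \ref{coprime}(iv), $A$ acts nontrivially on every factor of $M_0$. So $M_0$ satisfies Hypothesis \ref{00}, and $\log|M_0|=O(n^2/\log n)$ by Proposition \ref{field}.

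Let $M_1$ have $v$ simple factors. Form a set $\mathcal S$ by taking all factors but one from each nontrivial $A$-orbit. By Lemma \ref{half}, $|\mathcal S|\ge v/4$, and every simple factor of $M_1$ is isomorphic to a member of $\mathcal S$. Let $P$ be an $A$-invariant Sylow subgroup of $M_1$, let $S\in\mathcal S$, and let $a\in A$ map $S$ to the omitted factor of its orbit. For $x\in P\cap S$, the projection of $[x,a]$ to the product of the members of $\mathcal S$ is $x^{-1}$. Hence $[P,A]$ projects onto a Sylow subgroup of this product. It follows that for every two distinct primes there are corresponding Sylow subgroups $P_S,Q_S$ of $S$ with
\[\prod_{S\in\mathcal S}\pr(P_S,Q_S)\ge1/n.\]

By Lemma \ref{simple}, $\log|S|=O(n\log^2n)$ for $S\in\mathcal S$. The order of a simple group is divisible by $3$ or $5$. Moreover, a Sylow $2$-subgroup of a simple group centralizes no nontrivial Sylow subgroup of odd order (\cite[Theorem 2.2]{BFM}; see \cite[Corollary 3.2]{dgms2}). Using the pairs $(2,3)$ and $(2,5)$ we get $(3/4)^{|\mathcal S|}\ge n^{-2}$. So $v=O(\log n)$ and $\log|M_1|=O(n\log^3n)$. As $|G|\le|M_0|^2|M_1|^2\,v!$, the proposition follows.
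\end{proof}

\section{The general case}

\begin{proof}[Proof of Theorem \ref{general}]
Combine Theorem \ref{sharp} with Proposition \ref{noradical}, applied to $H$.
\end{proof}

We now explain the arithmetical problem mentioned in the introduction. Put $f(x)=(x^{10}-1)/(x^2-1)$ and let $0<\eta\le1/2$. Let $\mathcal P_\eta(n)$ be the set of primes $p\equiv\pm2\pmod5$ with $n<p\le n^2$ for which $f(p)$ is squarefree and has all its prime divisors in $[n^{1-\eta},n]$.

\begin{proposition}\label{arith}
There is an absolute constant $c>0$ with the following property. For every $n\ge2$ with $\mathcal P_\eta(n)\ne\emptyset$ there is a group $G$ satisfying Hypothesis \ref{00}, with $|A|=5$ and $R(G)=1$, such that
\[\log|G|\ge c\,n^{-2\eta}\,|\mathcal P_\eta(n)|.\]
\end{proposition}

\begin{proof}
If $p\in\mathcal P_\eta(n)$, then $f(p)\le n^{18}$ has at most $36$ prime divisors. Two given primes $r,s\ge n^{1-\eta}$ both divide $f(x)$ for at most $64(n^2/(rs)+1)\le128n^{2\eta}$ positive integers $x\le n^2$. So a greedy choice gives a subset $\mathcal P$ of size at least $c\,n^{-2\eta}|\mathcal P_\eta(n)|$ such that no two of the numbers $f(p)$, $p\in\mathcal P$, share two prime divisors.

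Let $G=\prod_{p\in\mathcal P}\PSL_2(p^5)$, and let $\al$ act on each factor as a field automorphism of order $5$. The congruence on $p$ ensures that $\al$ is coprime and that $f(p)$ is prime to $p^2-1$. In the factor $S=\PSL_2(p^5)$ we have $|S:C_S(\al)|=p^4f(p)$. So an $\al$-invariant Sylow $r$-subgroup $R$ of $S$ has $[R,\al]=1$ unless $r=p$ or $r$ divides $f(p)$. In the latter case $|R|=r\le n$.

Thus, given two distinct primes, there is at most one factor in which both corresponding commutator subgroups are nontrivial. In that factor one of them has order at most $n$. Hence they commute with probability at least $1/n$.
\end{proof}

The polynomial $f$ is a product of two irreducible quartics. If their values at primes factorize like random integers, subject to the local conditions, then $|\mathcal P_\eta(n)|=n^{2-o(1)}$ for each fixed $\eta$. This is only a heuristic. If it is correct, Proposition \ref{arith} shows that the optimal bound for $\log|H:F_2(H)|$ over all finite groups is $\ep^{-2+o(1)}$. Unconditionally, Theorems \ref{sharp} and \ref{general} place it between $(3+o(1))\ep^{-1}\log\log\ep^{-1}$ and $C\ep^{-2}/\log\ep^{-1}$.

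\section{Theorem \ref{iff}}

\begin{proof}[Proof of Theorem \ref{iff}]
(1) We may assume Hypothesis \ref{00}, so that $H=G$. Fix a prime $p$, and let $W$ be the direct sum of all the abelian $p$-factors of a chief series of $G$. Put $\bar G=G/C_G(W)$. By Lemma \ref{graded}, $O_p(\bar G)=1$ and $|[Q,A]|\le n^{12}$ for every $A$-invariant Sylow $q$-subgroup $Q$ of $\bar G$ with $q\ne p$. In particular, $[Q,A]=1$ if $q>n^{12}$. So Proposition \ref{order} applies with $\log m=12n^{12}\log n$. It bounds $\log|\bar G|$ by a fixed power of $n$.

The normal subgroup $X=R(G)\cap C_G(W)$ has a normal series in which every factor is a $p'$-group or is central in $X$. Hence $X$ has a normal $p$-complement, and
\[|G:O_{p',p}(G)|\le|G:X|\le|G:R(G)|\,|\bar G|.\]
Proposition \ref{noradical} completes the proof of (1).

(2) Let $p\ne q$ be primes and put $M=O_{p',p}(H)\cap O_{q',q}(H)$. Then $|H:M|\le m^2$, and $M$ has both a normal $p$-complement and a normal $q$-complement. Let $P_0$ be an $A$-invariant Sylow $p$-subgroup of $M$. The group $P_0A$ acts coprimely on $O_{p'}(M)$, so it normalizes a Sylow $q$-subgroup $Q_0$ of $M$. As $P_0\le O_{q'}(M)$, we have $[P_0,Q_0]\le Q_0\cap O_{q'}(M)=1$.

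Choose $A$-invariant Sylow subgroups $P\ge P_0$ and $Q\ge Q_0$ of $H$. Then
\[\pr(P,Q)\ge\frac1{|P:P_0|\,|Q:Q_0|}\ge\frac1{|H:M|}\ge m^{-2}.\]
Finally, let $\tilde P\ge P$ and $\tilde Q\ge Q$ be $A$-invariant Sylow subgroups of $G$. Then $[\tilde P,A]\le\tilde P\cap H=P$, and likewise $[\tilde Q,A]\le Q$. Therefore $\pr([\tilde P,A],[\tilde Q,A])\ge m^{-2}$.
\end{proof}

\end{document}
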